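\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\A{{\mathcal{A}}}
\def\T{{\mathcal{T}}}
\def\C{{\mathcal{C}}}
\def\e{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}

\title{The number of vertices of primitive zonotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a norm on $\R^d$. Let $\A$ be the arrangement of the hyperplanes perpendicular to the primitive integer vectors of norm at most $p$. Its chambers correspond to the vertices of a primitive zonotope. We express the Poincar\'e polynomial of $\A$ as a signed count of centrally symmetric terminal polytopes. We deduce, for every $d$ and every norm, an asymptotic formula with a power-saving error term for the number of chambers as $p\to\infty$. The leading constant is a finite signed sum of weighted volumes, divided by $\zeta(2)\cdots\zeta(d)$. For the maximum norm the sum is rational, and we evaluate it for $d=3$ and $d=4$. We also prove that each face number of the zonotope is asymptotic to a positive multiple of $p^{d(d-1)}$.
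\end{abstract}

\section{Introduction}

Let $d\ge 2$ and let $K=-K$ be a compact convex subset of $\R^d$ with nonempty interior. An integer vector is {\bf primitive} if its coordinates have greatest common divisor one. For a real number $p\ge 1$ put
\[
X_p:=\{v\in\Z^d\cap pK \mid v \mbox{ is primitive}\},
\qquad
\A(K,p):=\{v^{\perp}\mid v\in X_p\}.
\]
We always take $p$ so large that $X_p$ spans $\R^d$. Write the Poincar\'e polynomial of this central arrangement as
\[
\pi(\A(K,p),t)=\sum_{r=0}^{d}b_r(K,p)\,t^r .
\]
The {\bf primitive zonotope} $Z(K,p)$ is the Minkowski sum of the segments $[0,v]$, with one $v$ chosen from each pair $\pm v$ in $X_p$. Let $f_j(K,p)$ be the number of its $j$-dimensional faces. Then $f_0(K,p)$ is also the number of chambers of $\A(K,p)$.

\begin{define}
In this article a lattice polytope $P$ is called {\bf terminal} if $P=-P$ and every nonzero lattice point of $P$ is a vertex. We write $\nu(P)$ for the number of pairs $\pm v$ of nonzero vertices. The polytope $\{0\}$ is terminal with $\nu=0$.
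\end{define}

Let $\T_r$ be a set of representatives for the $GL_r(\Z)$-classes of $r$-dimensional terminal polytopes in $\R^r$. It is finite by Lemma \ref{finite}. For $P\in\T_r$ let $\Aut P$ be its stabilizer in $GL_r(\Z)$. Let $\Omega_K(P)$ be the set of real $d\times r$ matrices $A$ with $AP\subseteq K$, which is a convex body in $\R^{dr}$. Define
\[
s_r(K):=\sum_{P\in\T_r}\frac{(-1)^{\nu(P)-r}}{|\Aut P|}\,\vol\Omega_K(P).
\]
Below, $\e$ is an arbitrarily small positive number, and implied constants never depend on $p$. Our main theorem gives the coefficients $b_r$ exactly and asymptotically.

\begin{theorem}\label{main}
(i) For $0\le r\le d$,
\[
b_r(K,p)=\sum_{P}(-1)^{\nu(P)-r},
\]
where $P$ runs over the $r$-dimensional terminal polytopes contained in $pK$.

(ii) For $1\le r\le d-1$, the number $s_r(K)$ is positive and
\[
b_r(K,p)=\frac{s_r(K)}{\zeta(d)\zeta(d-1)\cdots\zeta(d-r+1)}\,p^{dr}+O(p^{dr-1+\e}).
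\]
\end{theorem}

Zaslavsky's theorem (Theorem \ref{zas}) turns this into a count of vertices.

\begin{cor}\label{vertices}
For every $d\ge2$ and every $K$,
\[
f_0(K,p)=\frac{2s_{d-1}(K)}{\zeta(2)\zeta(3)\cdots\zeta(d)}\,p^{d(d-1)}+O(p^{d(d-1)-1+\e}).
\]
If $K$ is a rational polytope, then $s_{d-1}(K)$ is a rational number.
\end{cor}

Put $m(d,p):=f_0([-1,1]^d,p)$. Listing $\T_2$ and $\T_3$ gives the following values.

\begin{cor}\label{cube}
(i) For $K=[-1,1]^d$ we have $s_2(K)=4^d/8-3^d/12$ and
\[
48\,s_3(K)=8^d-2\cdot 6^d-\Big(\frac{16}{3}\Big)^d+3\Big(\frac{14}{3}\Big)^d-4^d
+\sum_{j=0}^{4}(-1)^j\binom4j\Big(4-\frac j6\Big)^d .
\]

(ii) In dimensions three and four,
\begin{align*}
m(3,p)&=\frac{23}{2\,\zeta(2)\zeta(3)}\,p^{6}+O(p^{5+\e}),\\
m(4,p)&=\frac{301603}{3888\,\zeta(2)\zeta(3)\zeta(4)}\,p^{12}+O(p^{11+\e}).
\end{align*}
\end{cor}

For faces of positive dimension we prove convergence, but we obtain neither a finite formula for the limit nor an error term.

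\begin{theorem}\label{faces}
For $0\le j\le d-1$, the ratio $f_j(K,p)/p^{d(d-1)}$ tends to a finite positive limit as $p\to\infty$.
\end{theorem}

\noindent
{\em Remark.} The number of hyperplanes spanned by vectors of $\Z^d\cap pK$ is $f_{d-1}(K,p)/2$. Hence it is also asymptotic to a positive multiple of $p^{d(d-1)}$.

\bigskip

Primitive zonotopes for the $\ell^q$-norms were introduced by Deza, Manoussakis and Onn \cite{DMO}. They identified $m(d,p)$ with the parameter of Melamed and Onn \cite{MO} which measures the complexity of convex matroid optimization with $d$ criteria and weights in $\{0,\dots,p\}$. For $d=2$ counting the vertices amounts to counting the primitive vectors, and $m(2,p)\sim 24p^2/\pi^2$. In higher dimensions, the diameter of these zonotopes was determined asymptotically by Deza, Pournin and Sukegawa \cite{DPS}. The number of vertices for $p=1$ and growing $d$ was estimated by Deza, Pournin and Rakotonarivo \cite{DPR}.

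For fixed $d$ and growing $p$, the closest earlier result is due to B\'ar\'any, Harcos, Pach and Tardos \cite{BHPT}. They proved that the number of hyperplanes spanned by the lattice points of a ball of radius $p$ has the order of magnitude $p^{d(d-1)}$. See \cite{BBL} for the connection with the faces of lattice zonotopes. To our knowledge, the existence of a leading constant for general $d$ has been open. Corollary \ref{vertices} and Theorem \ref{faces} settle this, and for the vertices they identify the constant.

Two ingredients of the proof have precedents. The cancellation behind Theorem \ref{main} (i) is the one which computes the M\"obius function of a convex geometry; see Edelman and Jamison \cite{EJ}, and Dohmen and Trinks \cite{DT} for its use in sums of Whitney's type. What matters here is that the centrally symmetric convex hull leaves only finitely many classes of terms. The density in Lemma \ref{density} is well known, see for example \cite{EW}. We prove that lemma because we need its error term.

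\smallskip

Section 2 collects the standard facts that we use. Section 3 treats an arbitrary dimension and proves Theorem \ref{main}, Corollary \ref{vertices} and Theorem \ref{faces}. Section 4 goes through the terminal polytopes of dimensions two and three and proves Corollary \ref{cube}.

\section{Basic notions and known results}

Let $X\subset\R^d\setminus\{0\}$ be a finite spanning set and $\A=\{v^\perp\mid v\in X\}$. A {\bf flat} is a subspace spanned by a subset of $X$. The flats, ordered by inclusion, form a lattice which is isomorphic to the intersection lattice of $\A$. Let $\mu$ be its M\"obius function. The {\bf Poincar\'e polynomial} is
\[
\pi(\A,t)=\sum_{W}|\mu(0,W)|\,t^{\dim W}.
\]
For $S\subseteq\A$ let $\rk S$ be the dimension of the span of its normal vectors.

\begin{theorem}\label{whitney}
(Whitney, Rota; see \cite{OT,St})

(i) $\displaystyle \pi(\A,t)=\sum_{S\subseteq\A}(-1)^{|S|-\rk S}\,t^{\rk S}$. In particular $\pi(\A,-1)=0$.

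(ii) For flats $U\subseteq W$, the number $|\mu(U,W)|$ is at least one. It is at most the number of subsets of $X\cap W$ which map bijectively onto a basis of $W/U$.
\end{theorem}

\begin{theorem}\label{zas}
(Zaslavsky \cite{Za})
A real arrangement $\A$ has $\pi(\A,1)$ chambers.
\end{theorem}

The $j$-dimensional faces of the zonotope generated by $X$ correspond to the pairs of a $j$-dimensional flat $U$ and a chamber of the restriction of $\A$ to $U^\perp$ \cite[Lecture 7]{Zi}. Let $j\le d-1$. Apply Theorem \ref{zas} and the vanishing at $t=-1$ to each such restriction. We find that the number of these faces is
\begin{equation}\label{fj}
f_j=2\sum_{\dim U=j}\ \ \sum_{\substack{W\supseteq U\\ d-\dim W\ {\rm odd}}}|\mu(U,W)| .
\end{equation}

Let $A$ be an integer $d\times r$ matrix with $r\le d$. Denote by $g(A)$ the greatest common divisor of its $r\times r$ minors. If $A$ has rank $r$, then $g(A)$ is the index in $\Z^r$ of the lattice generated by the rows. It is also the index of $A\Z^r$ in $A\R^r\cap\Z^d$. If the rank is smaller, then $g(A)=0$. We call $A$ {\bf primitive} if $g(A)=1$.

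We use two elementary estimates. For a fixed bounded convex set $\Omega\subset\R^n$,
\begin{equation}\label{gauss}
|\Z^n\cap(t\Omega+x)|=t^n\vol\Omega+O(t^{n-1})
\end{equation}
uniformly for $t\ge1$ and $x\in\R^n$. A fixed affine variety of dimension $e$ has $O(t^e)$ integer points in $[-t,t]^n$.

The last result is needed only in Section 4.

\begin{theorem}\label{regular}
(Camion, Tutte; see \cite{Ox})
Two totally unimodular matrices with the same zero pattern differ by sign changes of rows and columns. The Fano matroid is not represented by a totally unimodular matrix.
\end{theorem}

\section{The general case}

We begin with the exact formula.

\medskip

\noindent
{\em Proof of Theorem \ref{main} (i).}
Identify $\A(K,p)$ with the set of pairs $\pm v$ in $X_p$. For a subset $S$ let $P(S)$ be the convex hull of the origin and of the vectors of $S$, taken with both signs. Then $P(S)\subseteq pK$ and $\dim P(S)=\rk S$. The polytopes which arise are exactly the lattice polytopes $P=-P\subseteq pK$ whose nonzero vertices are primitive.

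Fix such a $P$. Let $V(P)$ be the set of pairs of its nonzero vertices, and $X(P)$ the set of pairs of its primitive lattice points. Then
\[
P(S)=P\iff V(P)\subseteq S\subseteq X(P).
\]
So the sum of $(-1)^{|S|}$ over all $S$ with $P(S)=P$ is $(-1)^{|V(P)|}$ if $V(P)=X(P)$, and is zero otherwise.

Suppose that $P$ contains $ku$ with $u$ primitive and $k\ge2$. Then $u$ is a point of $P$ which is not a vertex. Hence $V(P)=X(P)$ holds if and only if $P$ is terminal. The same observation shows that the nonzero vertices of any terminal polytope are primitive. The formula now follows from Theorem \ref{whitney} (i). $\square$

\begin{lemma}\label{finite}
The set $\T_r$ is finite, and $\Aut P$ is finite for each $P\in\T_r$.
\end{lemma}

\noindent
{\em Proof.}
The only interior lattice point of $P$ is the origin. Thus $\vol P\le2^r$ by Minkowski's convex body theorem. For vertices $a_1,\dots,a_r$, the polytope $P$ contains $\conv(\pm a_1,\dots,\pm a_r)$. Comparing volumes gives
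\[
|\det(a_1,\dots,a_r)|\le r! .
\]
Choose $a_1,\dots,a_r$ linearly independent. By the Hermite normal form there are finitely many possibilities for this tuple up to $GL_r(\Z)$. By Cramer's rule, the coordinates of every other vertex in this basis are at most $r!$ in absolute value. This leaves finitely many polytopes. Finally, $\Aut P$ acts faithfully on the vertices of $P$. $\square$

\medskip

It remains to count the copies of one polytope at a time.

\begin{lemma}\label{density}
Let $1\le r\le d-1$ and let $\Omega$ be a bounded set of real $d\times r$ matrices. Put $\kappa:=\prod_{i=0}^{r-1}\zeta(d-i)^{-1}$.

(i) The number of integer matrices $A\in p\Omega$ with $g(A)>M$ is $O(p^{dr}M^{-1+\e})$, uniformly for $M\ge1$.

(ii) If $\Omega$ is convex, then the number of primitive matrices in $p\Omega$ is
\[
\kappa\vol(\Omega)\,p^{dr}+O(p^{dr-1+\e}).
\]

(iii) If $\Omega$ is Jordan measurable, then the same holds with the error $o(p^{dr})$.
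\end{lemma}

\noindent
{\em Proof.}
(i) Choose $c$ so that the rows of every matrix in $\Omega$ have length at most $c$. Let $L\subseteq\Z^r$ be the row lattice of some $A\in p\Omega$ with $g(A)=D>0$. It contains $r$ independent vectors of length at most $cp$. Hence its Voronoi cell, which has volume $D$, lies in the ball of radius $rcp$. Therefore $L$ has $O(p^r/D)$ points of length at most $cp$, and it is the row lattice of $O(p^{dr}D^{-d})$ matrices in $p\Omega$.

A Hermite normal form of determinant $D$ has $O(D^\e)$ possible diagonals. Each diagonal has at most $D^{r-1}$ completions. So there are $O(D^{r-1+\e})$ choices for $L$. Since $r-d\le-1$, summing over $D>M$ gives the claim.

\smallskip

(ii) Let $\mu_{\Z}$ be the M\"obius function of number theory, and put
\[
w(A):=\sum_{n\le p,\ n\mid g(A)}\mu_{\Z}(n).
\]
If $1\le g(A)\le p$, then $w(A)$ is $1$ for primitive $A$ and $0$ otherwise. If $g(A)>p$, then $w(A)=O(p^\e)$ by the divisor bound, because $g(A)=O(p^r)$. By (i) there are $O(p^{dr-1+\e})$ such matrices. If $g(A)=0$, then $|w(A)|\le p$. There are $O(p^{dr-2})$ such matrices, since they lie on a variety of codimension $d-r+1\ge2$. It therefore suffices to estimate
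\[
\sum_{A\in p\Omega}w(A)=\sum_{n\le p}\mu_{\Z}(n)N_n,
\]
where $N_n$ is the number of integer matrices $A\in p\Omega$ with $n\mid g(A)$.

For a prime $\ell$, the proportion of matrices modulo $\ell$ of rank less than $r$ is
\[
\rho(\ell)=1-\prod_{i=0}^{r-1}(1-\ell^{\,i-d})\le 2\ell^{-2}.
\]
For squarefree $n$ put $\rho(n):=\prod_{\ell\mid n}\rho(\ell)=O(n^{-2+\e})$. The condition $n\mid g(A)$ selects $\rho(n)n^{dr}$ residue classes modulo $n$. Apply (\ref{gauss}) to each class with $t=p/n\ge1$. This gives
\[
N_n=\rho(n)\vol(\Omega)\,p^{dr}+O(n\rho(n)\,p^{dr-1}).
\]
The errors add up to $O(p^{dr-1+\e})$. Moreover
\[
\sum_{n\le p}\mu_{\Z}(n)\rho(n)=\prod_\ell(1-\rho(\ell))+O(p^{-1+\e})=\kappa+O(p^{-1+\e}).
\]

(iii) Approximate $\Omega$ from inside and from outside by finite disjoint unions of boxes, and use (ii). $\square$

\medskip

\noindent
{\em Proof of Theorem \ref{main} (ii).}
Let $Q\subset\R^d$ be an $r$-dimensional terminal polytope with linear span $W$. Choose a basis of the lattice $W\cap\Z^d$ suitably. Then $Q=AP$ with $A$ primitive and $P\in\T_r$. Here $P$ is determined by $Q$, and $A$ is determined up to right multiplication by $\Aut P$. Conversely, every such $AP$ is terminal with $\nu(AP)=\nu(P)$. So part (i) reads
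\[
b_r(K,p)=\sum_{P\in\T_r}\frac{(-1)^{\nu(P)-r}}{|\Aut P|}\;
\big|\{A\in p\,\Omega_K(P)\mid A\mbox{ is primitive}\}\big| .
\]
The sum is finite by Lemma \ref{finite}, and Lemma \ref{density} (ii) gives the asymptotic formula.

To prove positivity, choose $\delta>0$ so that $\delta e_1,\dots,\delta e_r$ are interior points of $K$. Let $\Omega$ be a small ball around the matrix with these columns. The columns of a primitive $A\in p\Omega$ belong to $X_p$ and span a flat of dimension $r$. Suppose that two such matrices $A$ and $A'$ span the same flat. Then $A'=A\gamma$ with $\gamma\in GL_r(\Z)$. If $\Omega$ is small enough, comparing the first $r$ rows shows that all entries of $\gamma-I$ are less than $1$ in absolute value. Thus $\gamma=I$. By Lemma \ref{density} (ii) there are at least $(\kappa\vol\Omega+o(1))p^{dr}$ flats of dimension $r$. Each contributes at least one to $b_r(K,p)$ by Theorem \ref{whitney} (ii). Hence $s_r(K)\ge\vol\Omega>0$. $\square$

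\medskip

\noindent
{\em Proof of Corollary \ref{vertices}.}
For $j=0$, formula (\ref{fj}) says $f_0=2(b_{d-1}+b_{d-3}+\cdots)$. Apply Theorem \ref{main} (ii). If $K$ is a rational polytope, then so is each $\Omega_K(P)$, and its volume is rational. $\square$

\medskip

\noindent
{\em Proof of Theorem \ref{faces}.}
For a flat $W$ of $X_p$ with $\dim W\ge j$, put
\[
\phi(W):=\sum_{U\subseteq W,\ \dim U=j}|\mu(U,W)| .
\]
Let $\beta(W)$ be the number of ordered bases of the vector space $W$ which consist of elements of $X_p$. Then
\begin{equation}\label{phi}
1\le\phi(W)\le\beta(W).
\end{equation}
Indeed, fix an ordered basis in $X_p$ for each $U$, and extend it by each of the subsets in Theorem \ref{whitney} (ii). The resulting ordered bases of $W$ are all different.

By (\ref{phi}), the flats of dimension $s$ contribute at most $2|X_p|^s=O(p^{ds})$ to (\ref{fj}). Put $r:=d-1$. It remains to show that
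\[
\Phi(p):=p^{-dr}\sum_{\dim W=r}\phi(W)
\]
converges. The limit is then finite by (\ref{phi}). It is positive by (\ref{phi}) and the lower bound for the number of flats obtained above.

Identify $W\cap\Z^d$ with $\Z^r$. Then $W\cap X_p$ becomes a finite spanning set $C\subset\Z^r$. Call the $GL_r(\Z)$-class of $C$ the {\bf type} of $W$. It determines $\phi(W)$.

First we show that each type has a density. Let $\Omega_C$ be the set of real $d\times r$ matrices $A$ of rank $r$ such that
\[
\{v\in\Z^r\mid v\mbox{ is primitive and }Av\in K\}=C .
\]
This set is bounded because $C$ spans $\R^r$. The left-hand side is locally constant near any $A$ of rank $r$ for which no $Av$ with $v\in\Z^r$ lies on the boundary of $K$. The remaining matrices form a null set, so $\Omega_C$ is Jordan measurable. The number of flats of type $C$ equals the number of primitive matrices in $p\Omega_C$, divided by the order of the stabilizer of $C$. By Lemma \ref{density} (iii), this number divided by $p^{dr}$ converges.

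Next we show that finitely many types account for almost all of $\Phi(p)$. Let $\C_M$ be the set of types $C$ containing a basis $a_1,\dots,a_r$ of $\R^r$ with the following two properties: $|\det(a_1,\dots,a_r)|\le M$, and every element of $C$ has a coordinate vector of length at most $M$ in this basis. As in Lemma \ref{finite}, the set $\C_M$ is finite.

Suppose that the type of $W$ is not in $\C_M$. Let $B$ be any of the $\beta(W)$ ordered bases of $W$, regarded as a $d\times r$ matrix. Then one of the following holds:
\begin{itemize}
\item[(a)] $g(B)>M$;
\item[(b)] $By\in pK$ for some $y\in\R^r$ with $|y|>M$.
\end{itemize}
By Lemma \ref{density} (i), case (a) occurs for $O(p^{dr}M^{-1/2})$ matrices $B$ in all.

Let $R$ be the circumradius of $K$. In case (b), the matrix $B/p$ belongs to the compact set $E_M$ of matrices with columns in $K$ and least singular value at most $R/M$. The number of integer matrices in $pE_M$ is at most $(\vol E_M+o(1))p^{dr}$. The sets $E_M$ decrease to a set of matrices of rank less than $r$, so $\vol E_M\to0$.

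By (\ref{phi}), the part of $\Phi(p)$ which comes from types outside $\C_M$ has upper limit at most $O(M^{-1/2})+\vol E_M$. The part which comes from $\C_M$ converges. Letting $M\to\infty$, we get $\limsup\Phi(p)=\liminf\Phi(p)$. $\square$

\section{The low-dimensional cases}

In this section we determine $\T_2$ and $\T_3$. The list for $r=3$ could also be extracted from Kasprzyk's classification \cite{Ka}, but a direct argument is short.

Let $P^\circ$ be the polar polytope of $P$. For $K=[-1,1]^d$, the condition $AP\subseteq K$ says that each row of $A$ lies in $P^\circ$. Hence
\begin{equation}\label{polar}
\vol\Omega_K(P)=(\vol P^\circ)^d .
\end{equation}
So we need the three numbers $\nu(P)$, $|\Aut P|$ and $\vol P^\circ$ for each class. Note that a symmetric subset of the vertices of a terminal polytope again has a terminal convex hull.

\begin{lemma}\label{octa}
(Minkowski \cite{Mi})
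Let $a_1,\dots,a_r$ be linearly independent vertices of $P\in\T_r$. If $r=2$, they form a basis of the lattice. If $r=3$, then either they form a basis, or they generate a sublattice of index two and $(a_1+a_2+a_3)/2$ is a lattice point.
\end{lemma}

\noindent
{\em Proof.}
A nonzero class modulo the sublattice generated by the $a_i$ has a representative $x=\sum x_ia_i$ with all $|x_i|\le1/2$. Since $\conv(\pm a_1,\dots,\pm a_r)$ is terminal, $\sum|x_i|>1$. This is impossible for $r=2$.

For $r=3$, the class of $2x$ has a representative whose coordinates have absolute values $1-2|x_i|$. Their sum is less than $1$, so this representative is zero. Hence all $|x_i|=1/2$. $\square$

\medskip

{\bf (A) (dimension two)}
By Lemma \ref{octa} we may assume that $e_1$ and $e_2$ are vertices. Any further vertex is then $\pm e_1\pm e_2$, and $e_1+e_2$ and $e_1-e_2$ cannot both occur. So $\T_2$ consists of a square and a hexagon:
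\begin{center}
\begin{tabular}{c|c|c|c}
\hline
vertices up to sign & $\nu(P)$ & $|\Aut P|$ & $\vol P^\circ$\\
\hline
$e_1,\ e_2$ & $2$ & $8$ & $4$\\
\hline
$e_1,\ e_2,\ e_1+e_2$ & $3$ & $12$ & $3$\\
\hline
\end{tabular}
\end{center}
With (\ref{polar}) this gives the value of $s_2(K)$ in Corollary \ref{cube}.

\medskip

{\bf (B-i) (dimension three, no triple of index two)}
All determinants of three vertices are $0$ or $\pm1$. We may assume that $e_1,e_2,e_3$ are vertices. Then the vertices, one from each pair, form a totally unimodular matrix. Reduction modulo $2$ does not change its matroid. By Theorem \ref{regular} this matroid is a proper spanning subset of the Fano plane. Up to isomorphism there is one such subset of each of the sizes $3$, $5$, $6$, and there are two of size $4$.

Theorem \ref{regular} also shows that the matroid determines the class of $P$, and that every automorphism of the matroid comes from $\Aut P$. An element of $\Aut P$ which fixes every pair of vertices is a choice of one sign on each connected component of the matroid. Thus $|\Aut P|$ is the order of the automorphism group of the matroid times $2^c$, where $c$ is the number of components.

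All five matroids occur as subsets of the root system $A_3$. The roots are the shortest nonzero vectors of the root lattice, so their convex hull is terminal. We obtain five classes:
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
vertices up to sign & $\nu(P)$ & $|\Aut P|$ & $\vol P^\circ$\\
\hline
$e_1,\ e_2,\ e_3$ & $3$ & $6\cdot8=48$ & $8$\\
\hline
$e_1,\ e_2,\ e_3,\ e_1-e_2$ & $4$ & $6\cdot4=24$ & $6$\\
\hline
$e_1,\ e_2,\ e_3,\ e_1+e_2+e_3$ & $4$ & $24\cdot2=48$ & $16/3$\\
\hline
$e_1,\ e_2,\ e_3,\ e_1-e_3,\ e_2-e_3$ & $5$ & $8\cdot2=16$ & $14/3$\\
\hline
$e_1,\ e_2,\ e_3,\ e_i-e_j\ (i<j)$ & $6$ & $24\cdot2=48$ & $4$\\
\hline
\end{tabular}
\end{center}
The first two polars are a cube and a hexagonal prism. The third is the cube without two corners of volume $4/3$ each. The fourth has volume $\int_{-1}^1(2-|z|)^2\,dz$. The fifth is the zonotope generated by $e_1$, $e_2$, $e_3$ and $-e_1-e_2-e_3$.

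\medskip

{\bf (B-ii) (dimension three, with a triple of index two)}
Choose coordinates in which this triple is $e_1,e_2,e_3$. By Lemma \ref{octa} the lattice becomes
\[
\Lambda=\Z^3\cup\big(\Z^3+(\tfrac12,\tfrac12,\tfrac12)\big).
\]
Let $w$ be a further vertex. Lemma \ref{octa}, applied to $w$ and two of the $e_i$, gives $|w_i|\le1$ for all $i$.

Suppose that $w\in\Z^3$. If it has three nonzero coordinates, then $w/2\in\Lambda$. If it has two, say the first two, then $(w+e_3)/2\in\Lambda$. In both cases $P$ has a nonzero lattice point which is not a vertex. Therefore $w$ belongs to one of the four pairs $(\pm\frac12,\pm\frac12,\pm\frac12)$.

Conversely, these four pairs and the $\pm e_i$ are the vertices of the rhombic dodecahedron defined by $|x_i|+|x_k|\le1$ $(i\ne k)$. It has no other nonzero point of $\Lambda$. So any $j$ of the four pairs may be added to the $\pm e_i$.

A triple of these vectors which contains a half-integral one has determinant $0$ or $\pm1/2$. Hence $e_1,e_2,e_3$ is, up to signs, the only triple of index two. Every equivalence between two of our polytopes is therefore one of the $48$ signed permutations. These induce all permutations of the four pairs. So there is exactly one class $P_j$ for each $j=0,\dots,4$.

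The polar of $P_j$ is the cube $[-1,1]^3$ without $2j$ non-overlapping corners of volume $1/6$ each. The dual lattice of $\Lambda$ has covolume $2$, so this volume must be halved:
\begin{center}
\begin{tabular}{c|c|c|c}
\hline
class & $\nu(P)$ & $|\Aut P|$ & $\vol P^\circ$\\
\hline
$P_j\ (0\le j\le4)$ & $3+j$ & $48/\binom4j$ & $4-j/6$\\
\hline
\end{tabular}
\end{center}

\medskip

The last two tables and (\ref{polar}) give the value of $s_3(K)$ in Corollary \ref{cube} (i). For $d=3$ we get $2s_2(K)=16-9/2=23/2$. For $d=4$ the alternating sum over $j$ equals $4!/6^4=1/54$, and
\[
2s_3(K)=\frac1{24}\Big(4096-2592-\frac{65536}{81}+\frac{115248}{81}-256+\frac1{54}\Big)=\frac{301603}{3888}.
\]
Corollary \ref{cube} (ii) now follows from Corollary \ref{vertices}. $\square$

\begin{thebibliography}{99}

\bibitem{BBL} I. B\'ar\'any, J. Bureaux and B. Lund, Convex cones, integral zonotopes, limit shape. Adv. Math. {\bf 331} (2018), 143--169.

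\bibitem{BHPT} I. B\'ar\'any, G. Harcos, J. Pach and G. Tardos, Covering lattice points by subspaces. Period. Math. Hungar. {\bf 43} (2001), 93--103.

\bibitem{DMO} A. Deza, G. Manoussakis and S. Onn, Primitive zonotopes. Discrete Comput. Geom. {\bf 60} (2018), 27--39.

\bibitem{DPR} A. Deza, L. Pournin and R. Rakotonarivo, The vertices of primitive zonotopes. In: Polytopes and Discrete Geometry, Contemp. Math. {\bf 764}, Amer. Math. Soc., 2021.

\bibitem{DPS} A. Deza, L. Pournin and N. Sukegawa, The diameter of lattice zonotopes. Proc. Amer. Math. Soc. {\bf 148} (2020), 3507--3516.

\bibitem{DT} K. Dohmen and M. Trinks, An abstraction of Whitney's broken circuit theorem. Electron. J. Combin. {\bf 21} (2014), no. 4, Paper 4.32.

\bibitem{EJ} P. H. Edelman and R. E. Jamison, The theory of convex geometries. Geom. Dedicata {\bf 19} (1985), 247--270.

\bibitem{EW} S. Elizalde and K. Woods, The probability of choosing primitive sets. J. Number Theory {\bf 125} (2007), 39--49.

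\bibitem{Ka} A. M. Kasprzyk, Toric Fano three-folds with terminal singularities. Tohoku Math. J. {\bf 58} (2006), 101--121.

\bibitem{MO} M. Melamed and S. Onn, Convex integer optimization by constantly many linear counterparts. Linear Algebra Appl. {\bf 447} (2014), 88--109.

\bibitem{Mi} H. Minkowski, Dichteste gitterf\"ormige Lagerung kongruenter K\"orper. Nachr. Ges. Wiss. G\"ottingen (1904), 311--355.

\bibitem{OT} P. Orlik and H. Terao, Arrangements of Hyperplanes. Springer, 1992.

\bibitem{Ox} J. Oxley, Matroid Theory, second edition. Oxford University Press, 2011.

\bibitem{St} R. P. Stanley, An introduction to hyperplane arrangements. In: Geometric Combinatorics, IAS/Park City Math. Ser. {\bf 13}, Amer. Math. Soc., 2007, 389--496.

\bibitem{Za} T. Zaslavsky, Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. Mem. Amer. Math. Soc. {\bf 154} (1975).

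\bibitem{Zi} G. M. Ziegler, Lectures on Polytopes. Springer, 1995.

\end{thebibliography}

\end{document}
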